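# Critical scaling of the trapped wave packet at the mobility edge of a one-dimensional incommensurate lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time profile of a wave packet in the generalized Aubry–André chain with an exact mobility edge, for the golden mean and every other frequency of bounded type. The weight of the trapped part beyond distance $r$ is bounded above and below by integrals $\int e^{-\mathrm{const}\cdot\gamma(E)r}\,dN(E)$ over the localized spectrum, where $\gamma$ is the Lyapunov exponent and $N$ is the density of states. The constants are uniform up to the mobility edge, and the upper bound holds at all times. The trapped density is therefore exponential only if a spectral gap lies immediately above the mobility edge. Otherwise its first moment is infinite. Averaged over the potential strength, the survival probability approaches its plateau as $1/r$. In the Aubry–André limit the mean square displacement saturates at order $(\lambda-2)^{-2}$, with no logarithmic correction.

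## 1. Introduction

Anderson showed in 1958 that disorder can stop the spreading of a quantum particle [1]. When localized and extended states are separated by a mobility edge, a wave packet leaves behind a trapped part made of states with many different localization lengths. Averaging an exponential profile over energy then suggests an algebraic tail. Such tails have been predicted for cold atoms in random potentials [2, 3] and observed in a speckle potential [4].

In one dimension a localization transition occurs in the Aubry–André (AA) model [5]. For Diophantine frequencies, Jitomirskaya proved localization above the critical coupling [6]. Exponential dynamical localization was proved in [7], and its asymptotic decay rate was identified with the Lyapunov exponent in [8, 9]. These estimates are made at a fixed coupling and do not control the prefactor as the transition is approached. At the critical coupling itself, Li and You recently obtained the diffusive exponent for almost every frequency [10].

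Ganeshan, Pixley and Das Sarma introduced a deformation of the AA potential with an exact mobility edge [11]. Its Lyapunov exponent and its spectral type on both sides of the edge are known rigorously [12, 13], and localization at positive Lyapunov exponent has now been established for general analytic potentials [14]. Xu, Huangfu, Zhang and Chen studied the dynamics of this model numerically [15]. They found that a packet in the intermediate regime mixes extended and localized behaviour, and they described the trapped part by an exponential rise of the long-time survival probability. The rigorous results above do not decide whether this description holds. That question requires estimates on the length scale $1/\gamma$ that remain valid as $\gamma\to0$.

In this paper we prove such estimates and obtain matching upper and lower bounds for the survival probability in every regime of the model. To our knowledge they are new even for the AA model. The main tool is the Gram determinant of the solutions on an interval, an object familiar from subordinacy theory [16, 17]. Lemma 2 below takes the place of the avalanche principle [18], and Lemma 3 adapts the interpolation argument of [6]. The new point is that no step loses a power of the length of the interval.

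## 2. Model and Hamiltonian

With the hopping as the unit of energy, the Hamiltonian on the infinite chain is

$$
(H_\theta u)_j=-u_{j+1}-u_{j-1}+V(\theta+j\alpha)u_j,\qquad V(x)=\frac{\lambda\cos2\pi x}{1-b\cos2\pi x}. \tag{1}
$$

The frequency is assumed to be of bounded type,

$$
\|k\alpha\|\ge\kappa/|k|\qquad(k\in\mathbb Z\setminus\{0\}), \tag{2}
$$

where $\|\cdot\|$ is the distance to the integers and $\kappa>0$. This includes the value $\alpha=(\sqrt5-1)/2$ used in [15].

We fix $b_0<1$ and $\Lambda>0$, and let $0\le b\le b_0$ and $0<\lambda\le\Lambda$. **The positive constants $c$ and $C$ depend only on $\kappa,b_0,\Lambda$** and may change from line to line. We write $X\asymp Y$ for $cY\le X\le CY$. Integrals over $\theta$ run over $[0,1]$.

The spectrum $\Sigma$ does not depend on $\theta$. The density of states is the non-atomic probability measure $N$ on $\Sigma$ defined by $\int g\,dN=\int\langle0|g(H_\theta)|0\rangle\,d\theta$. For $E\in\Sigma$, the Lyapunov exponent of the transfer matrices is [12, 13]

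$$
\gamma(E)=\max\left\{0,\ \ln\frac{\big|\,|y|+\sqrt{y^2-4b^2}\,\big|}{2(1+\sqrt{1-b^2})}\right\},\qquad y=bE+\lambda. \tag{3}
$$

On $\Sigma$ we have $y\ge-2b$. Hence $\gamma=0$ for $y\le2$, and $\gamma=\int_2^y(x^2-4b^2)^{-1/2}dx$ for $y>2$. Therefore

$$
\gamma\le C,\qquad \gamma\asymp\max\{y-2,0\},\qquad|\gamma(E)-\gamma(E')|\le C|E-E'|\quad\text{on }\Sigma. \tag{4}
$$

Let $\Sigma_+=\{E\in\Sigma:\gamma(E)>0\}$, and let $\Pi$ be the spectral projection of $H_\theta$ on $\Sigma_+$. For $b>0$, this is the spectrum above the mobility edge $E_c=(2-\lambda)/b$. For $b=0$ and $\lambda>2$, it is the whole spectrum.

We use three standard consequences of (2). Consecutive continued fraction denominators $q,q'$ satisfy $q'<q/\kappa$. Moreover, $q$ consecutive points $\theta+j\alpha$ lie one in each of $q$ equal arcs partitioning the circle. This gives the second and third facts:

* **(A1)** A real interval of length $\ell$ contains at least $q\ell-2$ integer translates of these $q$ points.
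* **(A2)** Any $k$ consecutive points $\theta+j\alpha$ meet every arc of length $A/k$, where $A=2/\kappa$.

## 3. Wave packet dynamics

The packet starts at the site $0$. Its long-time density and its survival probability, averaged over the phase, are

$$
\bar\rho_j=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\!dt\int|\langle j|e^{-itH_\theta}|0\rangle|^2d\theta,\qquad P(r)=\sum_{|j|\le r}\bar\rho_j. \tag{5}
$$

On the infinite chain the extended part escapes and contributes nothing to $\bar\rho_j$. The object of interest is the tail $T(r)=P(\infty)-P(r)$. We also consider the tail of the trapped part at a finite time,

$$
Q(r,t)=\sum_{|j|>r}\int|\langle j|e^{-itH_\theta}\Pi|0\rangle|^2d\theta. \tag{6}
$$

**Theorem 1.** *The trapped weight is $P(\infty)=N(\Sigma_+)$, and for every integer $r\ge0$,*

$$
c\int_{\Sigma_+}e^{-C\gamma(E)r}dN(E)\ \le\ T(r)\ \le\ \sup_tQ(r,t)\ \le\ C\int_{\Sigma_+}e^{-c\gamma(E)r}dN(E). \tag{7}
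$$

The lower bound holds state by state, with no exceptional phases. For a real sequence $u$ and a set of sites $I$, write $G_I(u)=\sum_{j\in I}u_j^2$.

**Theorem 2.** *For every $\theta$, every normalized eigenstate $u$ with energy $E$, and every finite interval $J$ of sites,*

$$
G_J(u)\le(\gamma(E)|J|)^{c},\qquad1-G_J(u)\ge c\,e^{-C\gamma(E)|J|}. \tag{8}
$$

Thus no eigenstate is much narrower than $1/\gamma$. The two theorems have the following consequences.

**Corollary.**

*(i) For each $a>0$, $\sum_j|j|^a\bar\rho_j\asymp\int_{\Sigma_+}\gamma^{-a}dN$, with constants that also depend on $a$. For $b=0$ and $2<\lambda\le\Lambda$, the phase-averaged mean square displacement satisfies $\sup_t\sigma^2(t)\asymp(\lambda-2)^{-2}$.*

*(ii) Let $b>0$. If some interval $(E_c,E_c+\eta)$ contains no spectrum, then $T(r)$ decays exponentially. Otherwise $\sum_j|j|\bar\rho_j=\infty$. The second case occurs whenever $P(\infty)\notin\mathbb Z+\alpha\mathbb Z$, which happens for uncountably many $\lambda$ at each $b$. If $N((E_c,E_c+\eta))$ is of exact order $\eta^D$ as $\eta\to0$, then $T(r)$ is of exact order $r^{-D}$.*

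*(iii) Let $b>0$, and suppose that $P(\infty)$ takes different values at $\lambda_1<\lambda_2$. Then $\int_{\lambda_1}^{\lambda_2}T(r)\,d\lambda$ is of exact order $1/r$ as $r\to\infty$.*

## 4. Growth of solutions

Fix $E\in\Sigma$ and write $\gamma=\gamma(E)$. A *solution* is any real sequence with $H_\theta u=Eu$. Choose two solutions $\phi,\psi$ with Wronskian one, and put $p_{kl}=\phi_k\psi_l-\phi_l\psi_k$. For $k<l$, this is the determinant of $H_\theta-E$ restricted to the sites strictly between $k$ and $l$. Direct expansion gives, for every solution $u$,

$$
p_{ik}p_{jl}=p_{ij}p_{kl}+p_{il}p_{jk},\qquad u_jp_{il}=u_ip_{jl}+u_lp_{ij}. \tag{9}
$$

For an interval $I$ with at least two sites, $G_I$ is a positive quadratic form on the two-dimensional space of solutions. By the Cauchy–Binet formula, its determinant in the basis $\phi,\psi$ is

$$
D_I=\sum_{k<l,\ k,l\in I}p_{kl}^2\ \ge1.
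$$

It increases with $I$ and satisfies

$$
G_I(u)\le\frac{D_I}{D_J}G_J(u)\quad(J\subset I),\qquad D_{I\cup J}D_{I\cap J}\le D_ID_J\quad(|I\cap J|\ge2). \tag{10}
$$

The first inequality holds because both eigenvalues of $G_I$ relative to $G_J$ are at least one and their product is $D_I/D_J$. The second holds because, for matrices $Y\ge0$ and $Z>0$, the ratio $\det(Z+Y)/\det Z=\det(1+Y^{1/2}Z^{-1}Y^{1/2})$ decreases as $Z$ increases.

For $n\ge2$ set $D_n(\theta)=D_{[1,n]}$, so that $D_{[t+1,t+n]}=D_n(\theta+t\alpha)$. Define

$$
d(n)=\int\ln D_n\,d\theta,\qquad s(n)=\max_\theta\ln D_n,\qquad d'(n)=d(n+1)-d(n).
$$

By (10), $d$ is concave. The entries of the transfer matrices are of the form $\pm p_{kl}$. Together with the uniform bound $C_\epsilon e^{(\gamma+\epsilon)n}$ on their norms [19], this gives $d(n)/n\to2\gamma$. Hence

$$
2\gamma\le d'(n+1)\le d'(n)\le C. \tag{11}
$$

We next compare $D_n$ with a trigonometric polynomial. For $1\le k<l\le n$, multiplying $p_{kl}$ by $\prod_{j=1}^n[1-b\cos2\pi(\theta+j\alpha)]$ gives a real trigonometric polynomial of degree at most $n$. With $\beta=b/(1+\sqrt{1-b^2})$ we have

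$$
\ln(1-b\cos2\pi x)=a_0-2\sum_{m\ge1}\frac{\beta^m}{m}\cos2\pi mx,\qquad\Big|\sum_{j=1}^n\cos2\pi m(\theta+j\alpha)\Big|\le\frac m{2\kappa}.
$$

The product is therefore $\asymp e^{na_0}$. It follows that $D_n\asymp|F_n|^2$ for a real vector-valued trigonometric polynomial $F_n$ of degree at most $n$. Project $F_n$ on its direction at a maximum of $|F_n|$. This gives a real trigonometric polynomial $f_n$ of degree at most $n$ with

$$
f_n(\theta)^2\le CD_n(\theta)\ \text{ for all }\theta,\qquad\max f_n^2\asymp e^{s(n)}. \tag{12}
$$

**Lemma 1.** *There is an integer $M=M(\kappa)$ such that, for all $n\ge2$,*

$$
\min_\theta\ln D_{Mn}(\theta)\ge s(n)-C,\qquad s(n)\le d(n)+C\sqrt{1+nd'(n)}. \tag{13}
$$

*Proof.* Let $\mu=\max|f_n|$. By monotonicity,

$$
D_{n+k}(\theta)\ge D_n(\theta+j\alpha)\qquad(0\le j<k).
$$

Bernstein's inequality $|f_n'|\le2\pi n\mu$ shows that $|f_n|\ge\mu/2$ on an arc of length $1/(2\pi n)$. If $k\ge2\pi An$, one of the points $\theta+j\alpha$ lies in this arc by (A2). The first bound now follows from (12).

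For the second bound, take any $k\ge1$ and put $\eta=A/k$. Since $f_n$ is real, the maximum principle in the strip $|\mathrm{Im}\,z|\le\eta$ gives a point $x_0+i\eta$ at which $|f_n|\ge\mu$. The function $e^{2\pi inz}f_n(z)/\mu$ is analytic and bounded by one in the upper half-plane. The Poisson inequality at $x_0+i\eta$ then gives, for $g=\ln(\mu/|f_n|)\ge0$,

$$
\frac1{2\pi\eta}\int_{x_0-\eta}^{x_0+\eta}g(x)\,dx\le2\pi n\eta.
$$

For each $\theta$, some $\theta+j\alpha$ with $0\le j<k$ lies in $[x_0-\eta,x_0+\eta]$ modulo one. For this $j$,

$$
\ln D_{n+k}(\theta)\ge s(n)-C-2g(\theta+j\alpha).
$$

Bound the last term by the sum over all such $j$, and integrate in $\theta$. We obtain

$$
s(n)\le d(n+k)+C+Cn/k\le d(n)+kd'(n)+C+Cn/k.
$$

It remains to choose $k=\lceil n/\sqrt{1+nd'(n)}\,\rceil$. ∎

The next lemma shows that the slope of $d$ comes down to the order of $\gamma$ on the scale $1/\gamma$.

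**Lemma 2.** *For all $n\ge2$,*

$$
d'(n)\le C(\gamma+1/n),\qquad s(n)\le d(n)+C\sqrt{1+\gamma n}. \tag{14}
$$

*Proof.* Take consecutive intervals $I_1,I_2,I_3,I_4$ of lengths $m,m,m,im$, where $i\in\{1,2,3\}$. In this proof $D_{123}$ means $D_{I_1\cup I_2\cup I_3}$, and so on. Let $S_{13}$ be the sum of $p_{kl}^2$ over $k\in I_1$, $l\in I_3$, and define $S_{24}$ likewise. Then

$$
D_{123}\le D_{12}+D_{23}+S_{13},\qquad D_{234}\le D_{23}+D_{34}+S_{24}.
$$

Squaring and summing the first identity in (9) gives

$$
S_{13}S_{24}\le2D_{12}D_{34}+2D_{1234}D_{23}.
$$

Suppose that

$$
D_{123}\ge8\max(D_{12},D_{23}),\qquad D_{234}\ge8\max(D_{23},D_{34}). \tag{15}
$$

Then $S_{13}S_{24}\ge\frac9{16}D_{123}D_{234}$ and $2D_{12}D_{34}\le\frac1{32}D_{123}D_{234}$. Consequently

$$
D_{1234}D_{23}\ge\tfrac14D_{123}D_{234}. \tag{16}
$$

Put $X_l=d((l+1)m)-d(lm)$, which is non-negative and non-increasing in $l\ge2$. By Lemma 1, $s(lm)\le d(lm)+\epsilon$ for $2\le l\le6$, with $\epsilon=C\sqrt{1+md'(2m)}$. Let $h=2\epsilon+\ln8$.

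Choose $\theta$ at which $\ln D_{123}+\ln D_{234}$ is at least its mean. Each of the two terms is then at least its own mean minus $\epsilon$. If $X_{i+1}\ge h$, then (15) holds at this $\theta$, and (16) yields

$$
d((i+3)m)+d(2m)+2\epsilon\ge d(3m)+d((i+2)m)-\ln4.
$$

We have shown that $X_{i+1}\ge h$ implies $X_{i+2}\ge X_2-h$.

If $X_2\ge2h$, apply this for $i=1,2,3$ in turn to get $X_4,X_5\ge X_2-h$. In all cases, therefore, $X_4+X_5\ge2X_2-4h$. In terms of $Y(m)=d(3m)-d(2m)$, this reads

$$
Y(2m)\ge2Y(m)-C\sqrt{1+md'(2m)}.
$$

Apply this inequality at the scales $2^lm$. The error at scale $2^lm$ is at most $2^{l/2}$ times the error at scale $m$, and $2^{-l}Y(2^lm)\to2\gamma m$. Summing the geometric series gives

$$
md'(3m)\le Y(m)\le2\gamma m+C\sqrt{1+md'(2m)}.
$$

Write $\Delta(n)=nd'(n)$. For $n\ge3$ and $m=\lfloor n/3\rfloor$, we obtain

$$
\Delta(n)\le2\gamma n+C\sqrt{1+\Delta(2m)},\qquad2\le2m<n.
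$$

Induction on $n$ now gives $\Delta(n)\le K(1+\gamma n)$ for any $K\ge\Delta(2)$ with $K\ge2+C\sqrt{1+K}$. This is the first bound in (14). The second follows from Lemma 1. ∎

## 5. Width of the eigenstates

Let $J\subset I$ be intervals with $|J|=n\ge2$ and $|I|\le2n$. We claim that every solution satisfies

$$
G_I(u)\le Ce^{C\gamma n}G_J(u). \tag{17}
$$

For $n\ge2M$, put $n'=\lfloor n/M\rfloor$. Lemmas 1 and 2 give

$$
\ln\frac{D_I}{D_J}\le s(2n)-d(n')+C\le2nd'(n')+C\sqrt{1+\gamma n}\le C(1+\gamma n).
$$

For $n<2M$ the ratio $D_I/D_J$ is bounded. In both cases (17) follows from (10).

*Proof of Theorem 2.* Let $J'$ be an interval of $2|J|$ sites adjacent to $J$. By (17),

$$
G_J(u)\le Ce^{C\gamma|J|}G_{J'}(u).
$$

Since $G_{J'}(u)\le1-G_J(u)$, the second bound in (8) follows.

If $\gamma|J|\le1$, the same inequality gives $G_{J\cup J'}(u)\ge(1+c)G_J(u)$. Triple the interval repeatedly until its length exceeds $1/\gamma$. The weight never exceeds one, so $G_J(u)\le(\gamma|J|)^{\log_3(1+c)}$. For $\gamma|J|>1$ the first bound in (8) is trivial. If $\gamma=0$, the tripling never stops and forces $u=0$, so no eigenvalue has $\gamma=0$. ∎

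We now show that a solution cannot have two comparable humps much farther apart than $1/\gamma$, unless the phase is resonant. For an integer $r\ge1$, define

$$
J_r=[-r,r],\qquad S_r=\{j:3r\le|j|\le9r\},\qquad W_r=[-10r,10r],
$$

$$
\zeta_r(\theta)=\min\Big\{1,\ r\min_{|j|\le20r}\|2\theta+j\alpha\|\Big\}.
$$

**Lemma 3.** *There is an absolute constant $m_0\ge1$ such that every solution with $E\in\Sigma$ satisfies*

$$
\min\{G_{J_r}(u),G_{S_r}(u)\}\le C\,\zeta_r(\theta)^{-2m_0}e^{-c\gamma r}\,G_{W_r}(u). \tag{18}
$$

*Proof.* We may assume that $\zeta_r>0$ and that the left side is positive. For bounded $r$ the claim is trivial. Otherwise let $q\ge15$ be the largest denominator not exceeding $r/2$, so that $q\asymp r$. Set

$$
k=\lfloor q/15\rfloor,\qquad n=q+3k\le6q/5.
$$

Each of $J_r$ and $S_r$ is a union of at most $C$ intervals of $k$ sites. Hence there are such intervals $B\subset J_r$ and $B'\subset S_r$ with

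$$
G_B(u),\,G_{B'}(u)\ge\mu\,G_{W_r}(u),\qquad\mu=c\,\frac{\min\{G_{J_r}(u),G_{S_r}(u)\}}{G_{W_r}(u)}\le1.
$$

*A hump makes $D_n$ small.* Let $I=I_-\cup B\cup I_+$ be an interval of $n$ sites, with $I_-$ and $I_+$ on the two sides of $B$ and $k\le|I_-|<k+q$. Then $|I_+|\ge k$ and $I\subset W_r$. Square the second identity in (9), and sum over $i\in I_-$, $j\in B$, $l\in I_+$. This gives

$$
G_B(u)\sum_{i\in I_-,\,l\in I_+}p_{il}^2\le2G_{W_r}(u)\big(D_{I_-\cup B}+D_{B\cup I_+}\big).
$$

Therefore

$$
D_I\le3\mu^{-1}\big(D_{I_-\cup B}+D_{B\cup I_+}\big)\le6\mu^{-1}e^{s(n-k)}.
$$

By (11) and (14),

$$
s(n-k)\le d(n)-2\gamma k+C\sqrt{1+\gamma n}\le s(n)-\gamma k+C.
$$

The same argument applies to $B'$. Writing $I=[t+1,t+n]$, we conclude that

$$
D_n(x)\le C\mu^{-1}e^{s(n)-\gamma k} \tag{19}
$$

at the points $x=\theta+t\alpha$, where $t$ ranges over two disjoint runs of $q$ consecutive integers.

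Since $V$ is even, $D_n(x)=D_n(-x-(n+1)\alpha)$. So (19) also holds at the points $-\theta-(t+n+1)\alpha$. We call these $4q$ points, and their integer translates, *nodes*. Because all the intervals $I$ lie in $W_r$, we have $|t-t'|\le20r$ and $|t+t'+n+1|\le20r$. By (2) and the definition of $\zeta_r$, the nodes are at least $c\zeta_r/q$ apart.

*Interpolation.* Let $|f_n|$ attain its maximum at $x_0$, and order the nodes $x_1,x_2,\dots$ by their distance from $x_0$. Applying (A1) to the four runs gives

$$
|x_i-x_0|\le\frac{i+8}{8q}.
$$

Let $\mathcal L$ be the algebraic polynomial of degree less than $m$ that interpolates $f_n$ at $x_1,\dots,x_m$. Lagrange's remainder formula and Bernstein's inequality give

$$
\frac{|f_n(x_0)-\mathcal L(x_0)|}{|f_n(x_0)|}\le\frac{(2\pi n)^m}{m!}\prod_{i=1}^m|x_i-x_0|\le\binom{m+8}{8}\Big(\frac{3\pi}{10}\Big)^m.
$$

As $3\pi/10<1$, we can fix an absolute $m=m_0$ for which the right side is at most $1/2$.

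By the separation of the nodes, each Lagrange basis polynomial is at most $C\zeta_r^{-m_0}$ in modulus at $x_0$. Thus

$$
|f_n(x_0)|\le C\zeta_r^{-m_0}\max_{i\le m_0}|f_n(x_i)|.
$$

Inserting (12) and (19), we find $1\le C\zeta_r^{-2m_0}\mu^{-1}e^{-\gamma k}$. Since $k\asymp r$, this is (18). ∎

Lemma 3 also recovers the known fact [12] that the spectrum in $\Sigma_+$ is pure point for almost every $\theta$. Indeed, by the Borel–Cantelli lemma, $\zeta_r(\theta)\ge c_\theta/r$ for almost every $\theta$. For a non-zero polynomially bounded solution with $\gamma>0$, (18) then forces $G_{S_r}(u)$ to decay exponentially. Schnol's theorem gives the claim.

## 6. Long-time survival probability

To sum (18) over the eigenstates, we need a bound on the local density of states that holds at every phase. Below, $\chi$ denotes an indicator function.

**Lemma 4.** *Let $E\in\Sigma$, and let $J$ be an interval of $k$ sites. For every $\theta$,*

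$$
1+\mathrm{Tr}\big(\chi_J\,\chi_{[E-1/k,E+1/k]}(H_\theta)\big)\le Ck\,N([E-C/k,E+C/k]). \tag{20}
$$

*Proof.* Write $H=H_\theta$ and $\Pi_0=\chi_{[E-1/k,E+1/k]}(H)$. Let $H_J$ be the restriction of $H$ to $J$, and let $\nu$ be the number of its eigenvalues within $2/k$ of $E$.

Fix $l\ge0$, and impose the following $\nu+2l$ linear conditions on $v\in\mathrm{Ran}\,\Pi_0$:

* $\chi_Jv$ is orthogonal to the corresponding $\nu$ eigenvectors of $H_J$.
* For $0\le i<l$, the vector $(H-E)^iv$ vanishes at the two sites adjacent to $J$.

Then $(H_J-E)^l\chi_Jv=\chi_J(H-E)^lv$, and hence $(2/k)^l\|\chi_Jv\|\le k^{-l}\|v\|$. By the min–max principle, the $(\nu+2l+1)$-th largest eigenvalue of $\Pi_0\chi_J\Pi_0$ is at most $4^{-l}$. Summing over $l$ gives

$$
\mathrm{Tr}(\chi_J\Pi_0)\le\nu+3. \tag{21}
$$

Next, suppose that $\|(H-E)v\|\le(C/k)\|v\|$ on a space of dimension $\nu'$, whose vectors are supported in one interval of $k$ sites. The inequality survives, with a larger $C$, under translation by any $t$ with $\|t\alpha\|\le1/k$. By (A2), there is a sequence of such $t$ with gaps between $k+2$ and $Ck$. The translated spaces have disjoint supports, and so do their images under $H-E$. Counting eigenvalues in a long box, we obtain

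$$
N([E-C/k,E+C/k])\ge c\nu'/k.
$$

If $\nu>2$, we may take $\nu'=\nu-2$. For this, use the combinations of the $\nu$ eigenvectors that vanish at both end sites of $J$.

We may also always take $\nu'=1$. Choose $\psi\ne0$ with $\|(H-E)\psi\|\le\|\psi\|/k$. Let $h_j=\sin(\pi j/(k+1))$ on $[1,k]$ and $h_j=0$ elsewhere. Summing over all translates $h^{(t)}$ of $h$ gives

$$
\sum_t\|(H-E)h^{(t)}\psi\|^2\le Ck^{-2}\|h\|^2\|\psi\|^2=Ck^{-2}\sum_t\|h^{(t)}\psi\|^2.
$$

So some non-zero $h^{(t)}\psi$ has the required property.

Thus $kN([E-C/k,E+C/k])\ge c\max\{\nu-2,1\}$. Together with (21), this proves (20). ∎

*Proof of Theorem 1.* Eigenvalues are simple in one dimension, so Wiener's theorem gives

$$
\bar\rho_j=\int\sum_uu_0^2u_j^2\,d\theta, \tag{22}
$$

where $u$ runs over the normalized eigenstates of $H_\theta$. By Section 5, these form a basis of $\mathrm{Ran}\,\Pi$ for almost every $\theta$. Summing (22) over $j$ gives $P(\infty)=N(\Sigma_+)$.

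Theorem 2 and (22) give the lower bound:

$$
T(r)=\int\sum_uu_0^2\,[1-G_{[-r,r]}(u)]\,d\theta\ge c\int_{\Sigma_+}e^{-C\gamma r}dN.
$$

The time average of the $j$-th term in (6) is also $\bar\rho_j$. Fatou's lemma therefore gives $T(r)\le\sup_tQ(r,t)$.

For the upper bound, it suffices to estimate $Q(4r,t)$ for $r\ge1$, because $Q$ decreases in $r$, $Q\le N(\Sigma_+)$, and $\gamma\le C$. Let $K\ge2$ be a constant, to be fixed below. Split $\Sigma_+$ into

$$
\Sigma_1=\{0<\gamma r\le K\},\qquad\Sigma_2=\{\gamma r>K\},
$$

and let $\Pi_2$ be the spectral projection on $\Sigma_2$. Then

$$
Q(4r,t)\le2N(\Sigma_1)+2\sum_{|j|>4r}w_j,\qquad w_j=\int|\langle j|e^{-itH_\theta}\Pi_2|0\rangle|^2d\theta. \tag{23}
$$

The first term is at most $2e^K\int_{\Sigma_+}e^{-\gamma r}dN$.

Let $R=2^ir$ with $i\ge0$. The phase average is unchanged if both sites in $w_j$ are translated. Averaging over the translations in $J_R$ gives

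$$
\sum_{4R\le|j|\le8R}w_j\le\frac1{2R+1}\int\|\chi_{S_R}e^{-itH_\theta}\Pi_2\chi_{J_R}\|_{\rm HS}^2\,d\theta, \tag{24}
$$

where HS denotes the Hilbert–Schmidt norm.

Write $\Pi_2=\Pi'+\Pi''$, where $\Pi'$ projects on the eigenstates with $G_{J_R}(u)\le G_{S_R}(u)$. The integrand in (24) is at most

$$
2\|\Pi'\chi_{J_R}\|_{\rm HS}^2+2\|\chi_{S_R}\Pi''\|_{\rm HS}^2=2\sum_{E_u\in\Sigma_2}\min\{G_{J_R}(u),G_{S_R}(u)\},
$$

where $E_u$ is the energy of $u$. This bound does not depend on $t$. Lemma 3 and the inequality $\min\{1,x\}\le x^{1/(4m_0)}$ bound it in turn by

$$
C\zeta_R(\theta)^{-1/2}\sum_{E_u\in\Sigma_2}e^{-c_1\gamma(E_u)R}\,G_{W_R}(u) \tag{25}
$$

for a constant $c_1>0$.

Put $k=|W_R|=20R+1$, and choose a maximal $1/k$-separated subset $\{E_l\}$ of $\Sigma_2$. The intervals $[E_l-1/k,E_l+1/k]$ cover $\Sigma_2$. The larger intervals $[E_l-C/k,E_l+C/k]$ of Lemma 4 have bounded overlap. By (4), $\gamma R$ varies by at most a constant $C_1$ on the part of $\Sigma$ in each of them, and $C_1$ does not depend on $K$. Fix $K=2C_1+2$. Then $\gamma r>1$ on all these parts, and Lemma 4 gives, for every $\theta$,

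$$
\sum_{E_u\in\Sigma_2}e^{-c_1\gamma(E_u)R}G_{W_R}(u)\le CR\int_{\gamma r>1}e^{-c_1\gamma R}dN. \tag{26}
$$

For $0<x\le1$, the set $\{\theta:\zeta_R(\theta)<x\}$ has measure at most $82x$. Hence $\int\zeta_R^{-1/2}d\theta\le C$. Combining (24)–(26) and summing over $i$, we obtain

$$
\sum_{|j|>4r}w_j\le C\int_{\gamma r>1}\sum_{i\ge0}e^{-c_12^i\gamma r}dN\le C\int_{\Sigma_+}e^{-c_1\gamma r}dN.
$$

With (23), this completes the proof. ∎

## 7. Tails at the mobility edge

We now prove the corollary.

**Moments.** We have

$$
\sum_j|j|^a\bar\rho_j=\sum_{r\ge0}[(r+1)^a-r^a]\,T(r).
$$

For $0<\gamma\le C$, the same sum with $e^{-\mathrm{const}\cdot\gamma r}$ in place of $T(r)$ is comparable to $\gamma^{-a}$. So (7) gives the first statement of (i). For $b=0$ and $\lambda>2$ we have $\Pi=1$ and $\gamma=\ln(\lambda/2)$. The upper bound on $Q$ and Fatou's lemma then give the statement on $\sigma^2(t)$.

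**The two cases.** If there is a gap immediately above $E_c$, then $\gamma$ has a positive lower bound on $\Sigma_+$, and (7) gives exponential decay.

Otherwise, choose energies $E_c+\eta_i\in\Sigma$ with $0<\eta_{i+1}<\eta_i/4$ and $\eta_1\le1$. The intervals of radius $\eta_i/2$ around these energies are disjoint. By (20), the $i$-th has $N$-measure at least $c\eta_i$. By (4), $0<\gamma\le C\eta_i$ on its intersection with $\Sigma$. Each interval thus contributes at least $c$ to $\int_{\Sigma_+}\gamma^{-1}dN$. The first moment is therefore infinite by (i).

The gap labelling theorem [20] states that the integrated density of states in a gap belongs to $\mathbb Z+\alpha\mathbb Z$. So the first case is possible only if $P(\infty)\in\mathbb Z+\alpha\mathbb Z$. The statement about the exponent $D$ follows from (4) and (7) by integration by parts.

**Dependence on $\lambda$.** Let $w(\lambda)=P(\infty)$. This is the weight above $2$ of the density of states of $Y_\lambda=bH_\theta+\lambda$. The operator $Y_\lambda$ has hopping $-b$ and potential $\lambda/[1-b\cos2\pi(\theta+j\alpha)]$, and we use this form to define $w$ for all real $\lambda$. For $\eta>0$,

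$$
Y_{\lambda-2\eta}\le Y_\lambda-\eta\le Y_{\lambda-(1-b)\eta}. \tag{27}
$$

Since $N$ has no atoms, $w$ is continuous and non-decreasing. It equals $0$ for $\lambda<2(1-b)^2$ and $1$ for $\lambda>2(1+b)^2$. It therefore takes every value in $(0,1)$ outside the countable set $\mathbb Z+\alpha\mathbb Z$. This completes (ii).

Finally, let $m_\lambda(\eta)=N(\{0<bE+\lambda-2\le\eta\})$. By (27),

$$
w(\lambda)-w(\lambda-(1-b)\eta)\le m_\lambda(\eta)\le w(\lambda)-w(\lambda-2\eta).
$$

The integral $\int_{\lambda_1}^{\lambda_2}[w(\lambda)-w(\lambda-h)]\,d\lambda$ is at most $h$, and it is asymptotic to $h[w(\lambda_2)-w(\lambda_1)]$ as $h\to0$. Hence $\int_{\lambda_1}^{\lambda_2}m_\lambda(\eta)\,d\lambda$ is at most $2\eta$, and it is of exact order $\eta$ as $\eta\to0$. The constants in (4) and (7) are uniform in $\lambda$, so we may integrate (7) over $\lambda$. This gives (iii). ∎

## 8. Conclusions

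We have shown that the tail of the trapped wave packet is, up to constants, a Laplace transform of the density of states in the variable $\gamma(E)$, uniformly up to the mobility edge. The exponential rise of the survival probability reported in [15] holds exactly when a gap lies immediately above $E_c$. For the remaining parameters the trapped density has no finite mean radius, and an average over the potential strength produces a $1/r$ tail. In the AA limit, the result establishes the critical exponent $\nu=1$ for the saturated width of the packet.

The constants in the exponents of (7) are not optimized, so the sharp asymptotic rate of [8, 9] at a fixed AA coupling is not recovered. We have also treated only frequencies of bounded type. Some arithmetic condition is necessary, because for exponentially Liouville frequencies the AA model has no localized states just above the critical coupling [21].
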